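# A Short Proof of Decidability for Quasi-Dense Modal Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quasi-dense logic extends the modal logic $\mathsf K$ with finitely many axioms $\Diamond^k p\to\Diamond^n p$, where $0<k<n$. Ostropolski-Nalewaja and Lyon gave a decidability argument for these logics based on the disjunctive chase. We give a short, self-contained proof that also yields the finite model property. Given a model, we take its bisimulation types of all depths up to a bound as the worlds of a new model, and check directly that every quasi-density property survives. The resulting procedure is non-elementary. A separate argument shows that this is unavoidable already for $\mathsf K\oplus\Diamond^2p\to\Diamond^3p$, so the ExpSpace bound previously stated for quasi-dense logics does not hold.

## 1 Introduction

Many familiar modal logics are obtained by comparing two iterations of a modality. The axiom $\Diamond\Diamond p\to\Diamond p$ expresses transitivity, and its converse expresses density. More generally, the *modal reduction principle* $\Diamond^kp\to\Diamond^np$ says that two worlds joined by a path of length $k$ are also joined by one of length $n$. We study the *quasi-dense logics*, which add to $\mathsf K$ finitely many such principles with $0<k<n$.

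When every axiom has $k=1$, decidability follows by filtration (see [2, 6]). For $k\ge2$ the usual argument fails, because a path in a filtration need not come from a path in the original model. Zakharyaschev [13] proved the finite model property for extensions of $\mathsf{K4}$ by modal reduction principles, and singled out the non-transitive case as a major open problem. The closest work to ours is that of Ostropolski-Nalewaja and Lyon [8], whose main theorem is the decidability of all quasi-dense logics. They translate formulae into disjunctive existential rules, and encode the output of the chase by finite *templates* obtained through unfolding, trimming and taking cores. Gasquet has disputed that proof [4], and has retracted an attempt of his own at the finite model property [5]. We use no result from these papers.

Our proof consists of a single construction. The *$i$-type* of a world records what can be seen from it within $i$ steps. We take the types of all depths $i\le d$ as worlds, and allow an edge whenever its target is consistent with what its source records about successors. A path of length $k$ from an $i$-type can then be copied into the original model, retaining the information about its endpoint up to depth $i-k$. Copying a path of length $n$ back requires this information only up to depth $i-n$, which is less.

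The ingredients are classical. Types are Fine's normal forms [3] written as sets, and Fine and Moss [7] both build finite models from such forms. Our accessibility relation follows the pattern of the largest filtration [2]. The observation that lengthening a path makes less of its endpoint visible also underlies the compliance condition of [8]. What we add is that one model of types, with unrestricted edges out of the $0$-types, preserves all quasi-density properties.

An ExpSpace upper bound is also stated in [8]. It rests on an unproved assertion that the branching of templates is at most exponential. We show that no elementary bound is possible. For this we use nested counters in the style of Stockmeyer [11] and of Sistla, Vardi and Wolper [9]. The counters run along the backward chains that density axioms create, which also appear in the *windows* of Balbiani and Gasquet [1, 6].

Section 2 fixes notation and states the results. Section 3 proves decidability. Section 4, on which that proof does not depend, proves the lower bound. Section 5 concludes.

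## 2 Preliminaries

### 2.1 Modal Logic

Formulae are built from *literals* $p,\neg p$ using $\lor,\land,\Diamond,\Box$. Negation of compound formulae is defined by duality, and $\to$ is the usual abbreviation. The *modal depth* $d(\varphi)$ is the greatest number of nested modalities in $\varphi$. Models $M=(W,R,V)$ and the forcing relation $M,w\Vdash\varphi$ are standard [2]. We write $R^k$ for the $k$-fold composition of $R$.

**Definition 1 ($\mathcal P$-model).** A *quasi-density property* (QDP) $k\to n$, where $0<k<n$, is the condition $R^k\subseteq R^n$. For a finite set $\mathcal P$ of QDPs, a *$\mathcal P$-model* is a model satisfying every member of $\mathcal P$. A formula is *$\mathcal P$-satisfiable* if it holds at some world of some $\mathcal P$-model. The logic $\mathsf L(\mathcal P)$ consists of the formulae that hold at all worlds of all $\mathcal P$-models.

By Sahlqvist's completeness theorem [2], $\mathsf L(\mathcal P)$ is the extension of $\mathsf K$ by the corresponding axioms. Our main theorem is that of [8], strengthened by the finite model property.

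**Theorem 2.** *There is an algorithm that, given a finite set $\mathcal P$ of QDPs and a formula $\varphi$, decides whether $\varphi\in\mathsf L(\mathcal P)$. Moreover, every formula outside $\mathsf L(\mathcal P)$ is refuted in a finite $\mathcal P$-model.*

Call a function *elementary* if it is bounded by a tower of exponentials of fixed height.

**Theorem 3.** *The logic $\mathsf L(\{2\to3\})$ is not decidable in elementary space. In particular, it is not in ExpSpace.*

### 2.2 Types

Fix a model $M=(W,R,V)$ and a finite set $A$ of atoms.

**Definition 4 (type).** Let $w\in W$ and $i\in\mathbb Z$. For $i\le0$, the *$i$-type* $t_i(w)$ is the set of literals over $A$ that are true at $w$. For $i>0$, it is

$$t_i(w):=t_{i-1}(w)\cup\big\{\,\nabla\{t_{i-1}(v): wRv\}\,\big\}.$$

Here $\nabla$ is a formal tag, and an element of the form $\nabla X$ is called a *cover*.

Thus $t_i(w)$ consists of literals and of the covers $\nabla\{t_j(v):wRv\}$ for $0\le j<i$. In particular,

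$$t_j(w)\subseteq t_i(w)\qquad\text{whenever } j\le i.\tag{1}$$

An $(i+1)$-type is determined by an $i$-type and a set of $i$-types. Hence, for $i\ge0$, there are at most $f(i)$ different $i$-types, where

$$f(0):=2^{|A|},\qquad f(i+1):=f(i)\cdot2^{f(i)}.$$

## 3 Decidability via Types

We prove the following bound on the size of models.

**Lemma 5.** *Let $A$ be the set of atoms of $\varphi$, and let $d=d(\varphi)$. If $\varphi$ is $\mathcal P$-satisfiable, then it holds at a world of a $\mathcal P$-model with at most $f(0)+\dots+f(d)$ worlds.*

Theorem 2 follows at once. To decide whether $\varphi\in\mathsf L(\mathcal P)$, compute the bound for $\neg\varphi$ and list all models over $A$ up to that size. Then $\varphi\in\mathsf L(\mathcal P)$ iff none of them is a $\mathcal P$-model in which $\neg\varphi$ holds somewhere. Both conditions can be checked effectively on a finite model.

### 3.1 Proof of Lemma 5

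Let $M=(W,R,V)$ be a $\mathcal P$-model with $M,w^*\Vdash\varphi$.

**Definition 6 (model of types).** The model $M^*=(W^*,S,V^*)$ is given by:

- $W^*:=\{t_i(w): w\in W,\ 0\le i\le d\}$;
- $\Gamma\,S\,\Delta$ iff, for every cover $\nabla X\in\Gamma$, some member of $X$ is a subset of $\Delta$;
- $V^*(p):=\{\Gamma\in W^*:p\in\Gamma\}$.

This model has at most $f(0)+\dots+f(d)$ worlds. It also contains $t_i(w)$ for negative $i$, since then $t_i(w)=t_0(w)$.

**Observation 7.** *Let $\Gamma,\Delta\in W^*$, $w\in W$, and let $i\le d$ be an integer.*

- *(a) If $wRv$ and $t_{i-1}(v)\subseteq\Delta$, then $t_i(w)\,S\,\Delta$.*
- *(b) If $i>0$, $t_i(w)\subseteq\Gamma$ and $\Gamma\,S\,\Delta$, then $t_{i-1}(v)\subseteq\Delta$ for some $v$ with $wRv$.*
- *(c) $t_0(w)\,S\,\Delta$.*

*Proof.* For (a), every cover in $t_i(w)$ has the form $\nabla\{t_j(u):wRu\}$ with $j<i$. Its member $t_j(v)$ is a subset of $\Delta$ by (1). For (b), apply the definition of $S$ to the cover $\nabla\{t_{i-1}(v):wRv\}\in\Gamma$. For (c), note that $t_0(w)$ contains no cover. ∎

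**Lemma 8.** *$M^*$ is a $\mathcal P$-model.*

*Proof.* Let $k\to n$ be in $\mathcal P$, and let $\Gamma_0\,S\,\Gamma_1\,S\cdots S\,\Gamma_k$, where $\Gamma_0=t_i(w_0)$ and $0\le i\le d$. Put $m:=\min(i,k)$. Applying (b) $m$ times gives a path $w_0\,R\,w_1\,R\cdots R\,w_m$ with $t_{i-j}(w_j)\subseteq\Gamma_j$ for all $j\le m$.

Suppose $k\le i$. Then $w_0R^kw_k$, so $M$ has a path $w_0=u_0\,R\,u_1\,R\cdots R\,u_n=w_k$. Since $n>k$, (1) gives

$$t_{i-n}(u_n)\subseteq t_{i-k}(w_k)\subseteq\Gamma_k .$$

By (a), we obtain the following path of length $n$:

$$\Gamma_0=t_i(u_0)\;S\;t_{i-1}(u_1)\;S\cdots S\;t_{i-n+1}(u_{n-1})\;S\;\Gamma_k .$$

Suppose instead that $i<k$. By (a), $\Gamma_0=t_i(w_0)\,S\,t_{i-1}(w_1)\,S\cdots S\,t_0(w_i)$. By (c), we can loop $n-i-1$ times at $t_0(w_i)$ and then step to $\Gamma_k$. This path also has length $n$. ∎

**Lemma 9.** *Let $\psi$ be a formula over $A$ with $d(\psi)\le i\le d$. If $M,w\Vdash\psi$ and $t_i(w)\subseteq\Gamma\in W^*$, then $M^*,\Gamma\Vdash\psi$.*

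*Proof.* We use induction on $\psi$. If $\psi$ is a literal, then $\psi\in\Gamma$. This suffices, since $\Gamma$ contains exactly one of $p,\neg p$ for each $p\in A$. The cases $\land$ and $\lor$ are immediate. In the two modal cases we have $i>0$.

Let $\psi=\Box\chi$ and $\Gamma\,S\,\Delta$. By (b), $t_{i-1}(v)\subseteq\Delta$ for some $v$ with $wRv$. As $M,v\Vdash\chi$, the induction hypothesis gives $M^*,\Delta\Vdash\chi$.

Let $\psi=\Diamond\chi$, and choose $v$ with $wRv$ and $M,v\Vdash\chi$. Write $\Gamma=t_j(u)$ with $j\le d$. The cover $\nabla\{t_{i-1}(v'):wRv'\}$ belongs to $\Gamma$, so it equals $\nabla\{t_\ell(u'):uRu'\}$ for some $\ell<j$. Hence some $u'$ with $uRu'$ satisfies

$$t_{i-1}(v)=t_\ell(u')\subseteq t_{j-1}(u')=:\Delta .$$

Now $\Gamma\,S\,\Delta$ by (a), and $M^*,\Delta\Vdash\chi$ by the induction hypothesis. ∎

By Lemmas 8 and 9, $M^*$ is a $\mathcal P$-model in which $\varphi$ holds at $t_d(w^*)$. This completes the proof of Lemma 5, and of Theorem 2.

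## 4 From Tilings to Modal Logic

This section proves Theorem 3, which explains why the procedure above cannot be replaced by one running in exponential space.

**Definition 10 (tiling system).** A *tiling system* $D=(T,I,H,U)$ consists of a finite set $T$ of *tiles*, a set $I\subseteq T$ of *initial* tiles, and relations $H,U\subseteq T\times T$. A *$g$-solution* is an infinite sequence of tiles $\sigma_0\sigma_1\dots$ such that $\sigma_0\in I$ and, for all $j$, $(\sigma_j,\sigma_{j+1})\in H$ and $(\sigma_j,\sigma_{j+g})\in U$.

We picture a solution as cut into rows of length $g$, numbered from $0$, with $\sigma_{j+g}$ above $\sigma_j$. Put $g_1:=2$ and $g_{i+1}:=g_i\cdot2^{g_i-1}$. The main step is the following reduction.

**Lemma 11.** *Given a tiling system $D$ and $h\ge1$ in unary, one can compute in polynomial time a formula that is $\{2\to3\}$-satisfiable iff $D$ has a $g_h$-solution.*

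We also need two standard uses of tilings (cf. [12]), which we prove in the form required here.

**Lemma 12.**

1. *There is a tiling system $C$, some of whose tiles are called* alarms, *that has exactly one $g$-solution for each $g\ge2$. This solution has an alarm at position $g2^g$ and nowhere else.*
2. *Fix a deterministic one-tape Turing machine. From an input of length $m\ge1$ one can compute in polynomial time a tiling system with the following property. If $g\ge m+2$ and the computation stays within the first $g-1$ cells, then the system has a $g$-solution iff the machine does not reject.*

*Proof.* First, given $\ell\ge1$ and sets of tiles $X_0,\dots,X_\ell$, we can enforce $\sigma_j\in X_{\min(j,\ell)}$ throughout row $0$, for every $g>\ell$. To do so, pair each tile with a *stage* in $\{0,\dots,\ell+2\}$, allowing a stage $s\le\ell$ only with tiles from $X_s$. Initial tiles have stage $0$. Let $H$ allow only the stage changes $s\mapsto s+1$, $\ell\mapsto\ell$ and $\ell+2\mapsto\ell+2$. Let $U$ allow only stage $\ell+1$ above stage $0$. Then position $g$ has stage $\ell+1$, and each position $j<g$ has stage $\min(j,\ell)$.

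For (1), use tiles $(s,b,c,z)\in\{0,1\}^3\times\{0,1,2\}$ with $s\le c$. In row $0$, require $b=z=0$ everywhere and $s=1$ exactly at position $0$. With primes denoting the second tile of a pair:

- $U$ requires $s'=s$ and $b'=b+c \bmod 2$.
- $H$ requires $c'=bc$ if $s'=0$. It also requires $z'=s'bc$ if $z=0$, and $z'=2$ otherwise.

These conditions determine a unique solution. In it, $s$ marks the start of each row, the bits $b$ of row $r$ spell $r\bmod2^g$ with the least significant bit first, and $c$ is the carry when adding one. The value $z=1$ occurs only just after the first all-ones row, that is, at position $g2^g$. The alarms are the tiles with $z=1$.

For (2), write the computation as a word $e_0e_1\dots=\#c_0\#c_1\dots$, where each configuration $c_r$ has length $g-1$ and a halting configuration repeats forever. As usual, $e_{j+g+1}=F(e_j,e_{j+1},e_{j+2})$ for a function $F$ depending only on the machine. The tiles are the triples of letters that do not mention the rejecting state.

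Let $H$ require consecutive triples to overlap in two letters. Let $U$ require that the middle letter of the upper tile is $F$ of the lower tile, and that the upper tile begins with $\#$ if the lower one does. Taking $\ell=m+1$, make the first letters of row $0$ spell $\#c_0$. The only possible $g$-solution is then the sequence of triples $(e_j,e_{j+1},e_{j+2})$, and it is a solution iff the machine does not reject. ∎

*Proof of Theorem 3.* Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(m+1)=2^{\mathrm{tow}(m)}$. Since $g_{i+1}\ge2^{g_i}$, for $m\geq1$ we have

$$g_{m+1}\ge \mathrm{tow}(m+1)\ge\mathrm{tow}(m)+2\ge m+2 .$$

Apply Lemma 12(2), and then Lemma 11 with $h=m+1$. This reduces every language decidable in space $\mathrm{tow}(m)$ to $\{2\to3\}$-satisfiability in polynomial time. By the space hierarchy theorem [10], some such language is not decidable in elementary space. ∎

### 4.1 Proof of Lemma 11

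We stack tiling systems $D_i=(T_i,I_i,H_i,U_i)$ for $0\le i\le h$, each serving as a timer for the one above it. Let $D_h:=D$, and let $D_i:=C$ for $0<i<h$. The system $D_0$ has tiles $0,\dots,5$, initial tile $0$ and alarm $4$, with $H_0=\{(\tau,\min(\tau+1,5)):\tau\in T_0\}$ and $U_0=T_0\times T_0$. Put $g_0:=1$. Then:

$$\text{for } i<h,\ D_i\text{ has a unique }g_i\text{-solution, whose only alarm is at position }2g_{i+1}.\tag{2}$$

**The formula.** A *label* is a tuple $(i,\pi,\tau,\mu)$ consisting of a *level* $0\le i\le h$, a *phase* $\pi\in\mathbb Z_3$, a *tile* $\tau\in T_i$ and a *message* $\mu\in T_{i+1}$, where $T_{h+1}:=\{*\}$. We use one atom for each label.

Let $\theta$ say of a world $x$ that it has at most one label, and that if this label is $(i,\pi,\tau,\mu)$, then:

- **(L1)** Every label $(i,\pi',\tau',\mu')$ at a successor of $x$ satisfies $\pi=\pi'+1$, $(\tau',\tau)\in H_i$ and $\mu=\mu'$.
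- **(L2)** If $i>0$, some successor of $x$ has a label $(i-1,2\pi,\tau',\tau)$ with $\tau'\in I_{i-1}$.
- **(L3)** Every label $(i-1,\pi',\tau',\mu')$ at a successor of $x$, where $\tau'$ is an alarm, satisfies $(\mu',\tau)\in U_i$.
- **(L4)** If $xRyRy'Rz$ and $z$ has a label of level $i-1$ and phase $2\pi-2$, then $y$ and $y'$ have labels of level $i-1$.

Let $\rho$ say of a world $r$ that:

- **(R1)** Some $z$ with $rR^2z$ has a label $(h,0,\tau,*)$ with $\tau\in I_h$.
- **(R2)** If $rR^2yRz$ and $z$ has a label of level $h$, then so does $y$.

Each condition is expressed by a modal formula of polynomial size. For instance, (L4) is $\Box\big((\Diamond\Diamond\alpha\to\beta)\land\Box(\Diamond\alpha\to\beta)\big)$, where $\alpha$ and $\beta$ are the disjunctions of the labels specified for $z$ and for $y$. The formula of Lemma 11 is

$$\varphi:=\rho\land\bigwedge_{j=0}^{2h+2}\Box^j\theta .$$

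**From a model to a solution.** Suppose that $\varphi$ holds at $r$ and that $R^2\subseteq R^3$. An *$i$-chain* is a sequence $a_0,a_1,\dots$ of worlds of level $i$ such that:

- $a_{j+1}Ra_j$ for all $j$;
- each $a_j$ is reachable from $r$ in at most $2(h-i)+2$ steps;
- the tile of $a_0$ is initial.

All these worlds satisfy $\theta$. By (L1), along a chain the phase increases by one at each step, the message is constant, and consecutive tiles are related by $H_i$.

An $h$-chain exists. Indeed, (R1) supplies $a_0$. If $rR^2a_j$, then $rR^2a_{j+1}Ra_j$ for some $a_{j+1}$, which has level $h$ by (R2). It therefore suffices to show, by induction on $i$, that the tiles of every $i$-chain form a $g_i$-solution of $D_i$. Only $U_i$ needs checking, and $U_0$ imposes no constraint.

Let $(a_j)$ be an $i$-chain with $i>0$, and fix $m$. We build an $(i-1)$-chain $(b_j)$ such that, for all $j$, we have $a_{m+j}Rb_{2j}$ and the phase of $b_{2j}$ is twice that of $a_{m+j}$. Condition (L2) supplies $b_0$, whose message is the tile of $a_m$. Given $b_{2j}$, we have $a_{m+j+1}\,R\,a_{m+j}\,R\,b_{2j}$, so there is a path

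$$a_{m+j+1}\;R\;b_{2j+2}\;R\;b_{2j+1}\;R\;b_{2j}.$$

By (L4), the two intermediate worlds have level $i-1$. They are within two steps of $a_{m+j+1}$, so they meet the distance bound. By (L1), $b_{2j+2}$ has the required phase.

By the induction hypothesis and (2), the tile of $b_{2g_i}$ is an alarm. Its message is still the tile of $a_m$, and $a_{m+g_i}Rb_{2g_i}$. By (L3), the tiles of $a_m$ and $a_{m+g_i}$ are related by $U_i$, as required.

**From a solution to a model.** Suppose that $D$ has a $g_h$-solution. Using (2), fix a $g_i$-solution $\sigma^i$ of $D_i$ for every $i\le h$. We first build a labelled graph $G$.

Start with unlabelled worlds $r,r'$ and a chain of worlds $a_j$ labelled $(h,j\bmod3,\sigma^h_j,*)$. The edges are $r\to r'\to a_j$ and $a_{j+1}\to a_j$ for all $j$. Recursively, for each chain $(a_j)$ of level $i>0$ already built and each $m\geq0$, add a fresh chain $(b_j)$. If $a_m$ has phase $\pi$, give $b_j$ the label $(i-1,2\pi+j,\sigma^{i-1}_j,\sigma^i_m)$. Add the edges $b_{j+1}\to b_j$ and $a_{m+j}\to b_{2j}$ for all $j$.

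Conditions (L1), (L2), (R1) and (R2) hold in $G$ by construction. For (L3), an edge $a_{m+j}\to b_{2j}$ reaches an alarm only when $j=g_i$, and $(\sigma^i_m,\sigma^i_{m+g_i})\in U_i$.

For (L4), let $x$ have level $i$ and phase $\pi$, and let $z$ have level $i-1$ and phase $2\pi-2$. A path of length $\ell\in\{2,3\}$ from $x$ to $z$ takes some number $e<\ell$ of steps along the chain of $x$, descends once, and takes $\ell-1-e$ steps along the lower chain. Descending doubles the phase, so

$$2\pi-2\equiv2(\pi-e)-(\ell-1-e)\pmod 3,$$

which gives $e=3-\ell$. For $\ell=3$, the path descends immediately, and this is (L4). For $\ell=2$, the path has the form $a_{m+j+1}\to a_{m+j}\to b_{2j}$. In that case $G$ also contains the path $a_{m+j+1}\to b_{2j+2}\to b_{2j+1}\to b_{2j}$. Consequently:

$$\text{if such }x,z\text{ are joined in }G\text{ by a path of length 2, they are also joined by one of length 3.}\tag{3}$$

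It remains to enforce $R^2\subseteq R^3$. We do so in $\omega$ rounds. In each round, for every pair $x,z$ joined by a path of length $2$ but by none of length $3$, add a *detour* $x\to u\to v\to z$ through two fresh unlabelled worlds. The union of all rounds satisfies $R^2\subseteq R^3$, and no edge is ever added between existing worlds.

Consider a path between worlds of $G$ that leaves $G$. Choose a world on it from the latest round represented on the path. The whole path exists at the end of that round, when the two fresh worlds of this world's detour have no other edges. Hence the path contains the entire detour. It follows that paths of length at most $2$ between worlds of $G$ lie in $G$. A path of length $3$ between such worlds either lies in $G$ or is a detour, in which case its endpoints are joined in $G$ by a path of length $2$ but by none of length $3$.

By (3), no detour joins a pair $x,z$ as in (L4). No detour joins $r$ to a world $a_j$ of level $h$ either, because of the path $r\to r'\to a_{j+1}\to a_j$. So (L4) and (R2) still hold. Conditions (L1)–(L3) concern only edges between labelled worlds, and (R1) persists when edges are added. Unlabelled worlds satisfy $\theta$ vacuously. Thus $\varphi$ holds at $r$ in a $\{2\to3\}$-model. ∎

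## 5 Concluding Remarks

We have shown that quasi-dense logics have the finite model property and are uniformly decidable, and that no elementary procedure decides them all. The model of types does not depend on $\mathcal P$: it preserves every QDP of the original model at once. The finite model property therefore holds for infinite sets of QDPs as well.

The argument relies on $k<n$ in Lemma 8, above all through the inclusion $t_{i-n}(w_k)\subseteq t_{i-k}(w_k)$. For reduction principles with $k>n$ this inclusion goes the wrong way, so they call for a different idea.
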